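\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\mathbf L}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
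\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Noncommutative vector bundles]{Classification and realization of noncommutative holomorphic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deb and Vinnikov have shown that the matricial eigenspaces of a noncommutative Cowen-Douglas tuple form a noncommutative hermitian holomorphic vector bundle. This article goes in the opposite direction. We start from an abstract noncommutative vector bundle, with no embedding and no noncommutative frames, and produce the operators.

On a similarity invariant noncommutative set, every hermitian structure of semi-negative curvature is induced by an embedding into a Hilbert space. No smoothness is assumed. We deduce that the noncommutative Cowen-Douglas bundles are exactly the semi-negative bundles whose mixed curvature is pinched between negative bounds.

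On the noncommutative projective spaces and Grassmannians we classify all holomorphic vector bundles. Each is the direct sum of the cokernel of one linear matrix pencil and the kernel of another. The pencils are unique, and they are subject only to explicit dimension inequalities. A bundle is therefore determined by its scalar level, and every bundle of rank less than $d$ on the noncommutative projective $d$-space is a sum of line bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in the geometric approach to operator theory is to decide which vector bundles come from operators. Cowen and Douglas \cite{CD} attached a hermitian holomorphic vector bundle to an operator with an open set of eigenvalues, and proved that the bundle determines the operator. Deb and Vinnikov \cite{DV} carried this construction over to tuples of noncommuting operators, within free noncommutative (nc for short) function theory \cite{KVV}. Their bundles are by definition embedded in a trivial bundle, and their hermitian structures are by definition completely positive nc kernels in the sense of \cite{BMV}. The structure and the differential geometry of general nc vector bundles are left open there.

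The aim of this article is to prove two structure theorems for general nc vector bundles. Each says that a geometric hypothesis forces the bundle to come from linear algebra. The hypothesis is negative curvature in the first theorem, and compactness of the base in the second.

We first recall the classical situation. The eigenvectors $(1,\lambda,\lambda^2,\ldots)$ of the backward shift span a line bundle over the disc, with metric $(1-|\lambda|^2)^{-1}$. Its curvature is negative, but negativity is very far from characterizing bundles of eigenvectors. It survives small compactly supported perturbations of the metric, whereas a metric induced from a Hilbert space is real analytic and satisfies the infinitely many inequalities of Calabi \cite{Cal}. On a compact base, Grothendieck \cite{Gro} showed that every bundle on $\PP^1$ is a sum of line bundles, hence a sum of kernels and cokernels of Kronecker pencils. This description fails on $\PP^d$ for $d\ge2$.

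In the nc setting the base has one level for each matrix size. An nc vector bundle will be a sequence of ordinary holomorphic vector bundles, one on each level, on which intertwiners act linearly (Definition \ref{def:bundle}). This is the counterpart for bundles of the intertwining property of nc functions; see \cite{Bus} for the functorial view of such functions. It also agrees with the principle of Kontsevich and Rosenberg \cite{KR} that a noncommutative structure should induce classical structures on all representation spaces. A hermitian structure will be a choice of inner products on the fibres that respects direct sums and unitary similarities.

In Section \ref{sec:neg} we prove that, on a similarity invariant nc set, \emph{every semi-negative hermitian structure is induced by a unique minimal embedding into a trivial Hilbert bundle} (Theorem \ref{thm:embed}). Thus the complete positivity postulated in \cite{DV} follows from the sign of the classical curvature. The closest earlier results concern plurisubharmonic nc functions. These were described by Greene, Helton and Vinnikov \cite{GHV} for polynomials, by Dym, Helton, Klep, McCullough and Vol\v{c}i\v{c} \cite{DHKMV} for rational functions, and by Pascoe \cite{Pas} for uniformly real analytic functions. Our bundles need not be trivial and our metrics are not assumed differentiable, so we have no expansions to work with. We argue instead along similarity orbits.

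In Section \ref{sec:CD} we determine the range of the construction of \cite{DV}: \emph{a semi-negative nc bundle comes from an nc Cowen-Douglas tuple if and only if its mixed curvature is pinched} (Theorem \ref{thm:CD}). The mixed curvature is the Chern curvature at a direct sum in an off-diagonal direction. The two pinching constants give the norms of the defining pencil and of its Moore-Penrose inverse. In particular, a curvature inequality is equivalent to contractivity, which is false in the classical Cowen-Douglas class \cite{BKM}.

Sections \ref{sec:dd} and \ref{sec:class} contain the classification theorem. The base is now the nc Grassmannian, studied in free analysis by Voiculescu \cite{Voi} and Ito \cite{Ito}, or its semistable part, which is one of the compact nc manifolds of Le Bruyn \cite{LB}. The simplest example is the nc projective space $\PP^d_{nc}$. We prove that \emph{every nc holomorphic vector bundle on these spaces has the form}
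$$E\cong\coker L^0\oplus\ker L^1$$
\emph{for unique linear matrix pencils $L^0$ and $L^1$}, and we determine the pencils that occur (Theorem \ref{thm:class}). Moreover, restriction to the scalar level is a fully faithful functor. No metric, algebraicity or uniformity in the matrix size is assumed. It follows that every bundle of rank less than $d$ on $\PP^d_{nc}$ splits, and this bound is sharp. This is a free analogue of Hartshorne's conjecture on bundles of rank two \cite{Har}.

There are algebraic precedents for the form of this answer. Kontsevich and Rosenberg \cite{KR} defined a noncommutative projective space by flat descent and related its derived category to the Kronecker quiver. Kapranov \cite{Kap} constructed formal noncommutative thickenings of Grassmannians and observed that the usual twisting sheaves are in general not available on them. Polishchuk and Tu \cite{PT} gave obstructions to extending a bundle to such a thickening. In these works a sheaf is a module over noncommutative rings from the outset. Here the given data are classical holomorphic bundles on infinitely many manifolds, and the finite linear algebra has to be extracted from them.

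The tool for this, developed in Section \ref{sec:dd}, is a difference-differential operator for bundles. It plays the role of Beilinson's resolution of the diagonal \cite{Bei}, but has only two terms. We propagate the resulting isomorphism from the scalar level to all levels along projective planes, in the spirit of Barth and Van de Ven \cite{BV}.

\section{Preliminaries}

In this section we fix the base spaces, define nc vector bundles, and show that they preserve exact sequences. All vector spaces are complex.

\subsection{Noncommutative Grassmannians}

Fix $p,q\in\N$ and a vector space $V$ of dimension $p+q$. A \emph{point} is a pair $X=(W_X,U_X)$, where $W_X$ is a finite dimensional space and $U_X\subset W_X\otimes V$ is a subspace of dimension $p\dim W_X$. We put $Q_X=(W_X\otimes V)/U_X$. An \emph{intertwiner} $\alpha:X\to Y$ is a linear map $\alpha:W_X\to W_Y$ with $(\alpha\otimes1)U_X\subset U_Y$. Direct sums of points are formed in the obvious way.

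The points with $W_X=\C^n$ form the $n$-th level of the \emph{nc Grassmannian}
$$\Gr_{nc}=\coprod_{n\ge1}\Gr(pn,\C^n\otimes V).$$
The group $\mathrm{GL}(n,\C)$ acts on this level by \emph{similarities}, $gX=(\C^n,(g\otimes1)U_X)$. An \emph{invariant nc set} is a nonempty subset $\Omega=\coprod\Omega_n$ that is open at each level and closed under direct sums and similarities. We say that a point belongs to $\Omega$ if it is isomorphic to an element of $\Omega$. From now on $\Omega$ denotes an invariant nc set.

A point $X$ is \emph{semistable} if
\begin{equation}\label{eq:ss}
\dim\big(U_X\cap(W'\otimes V)\big)\le p\dim W'\quad\text{for all subspaces }W'\subset W_X.
\end{equation}
The semistable points form an invariant nc set $\Gr^{ss}_{nc}$, whose levels have projective quotients by similarity \cite{King}. Its first level is the whole of $\Gr(p,V)$.

For $p=1$ and $q=d$ we write $\PP^d_{nc}=\Gr^{ss}_{nc}$. Given a basis $v_0,\ldots,v_d$ of $V$, identify a tuple $(X_1,\ldots,X_d)$ of $n\times n$ matrices with its graph
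$$\Big\{x\otimes v_0+\sum_jX_jx\otimes v_j:x\in\C^n\Big\}.$$
This embeds the space $\C^d_{nc}$ of all matrix tuples in $\PP^d_{nc}$. Intertwiners then have their usual meaning, $\alpha X_j=Y_j\alpha$.

\subsection{Noncommutative vector bundles}

\begin{defn}\label{def:bundle}
An \emph{nc holomorphic vector bundle} $E$ on $\Omega$ consists of holomorphic vector bundles $E_n\to\Omega_n$ of finite rank and a linear map $E(\alpha):E_X\to E_Y$ between fibres for every intertwiner $\alpha:X\to Y$, such that
\begin{itemize}
\item[(i)] $E(I)=I$, $E(\alpha\beta)=E(\alpha)E(\beta)$, and $E(\alpha)$ is linear in $\alpha$;
\item[(ii)] if $X$, $Y$ and $\alpha$ depend holomorphically on a parameter in a complex manifold, then so does $E(\alpha)$.
\end{itemize}
We say that $E$ has \emph{rank} $r$ if $E_n$ has rank $rn$ for all $n$. A \emph{homomorphism} is a sequence of holomorphic bundle maps commuting with the action of intertwiners.
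\end{defn}

By (i), the inclusions and projections identify $E_{X\oplus Y}$ with $E_X\oplus E_Y$, and block matrices of intertwiners act blockwise.

The basic examples are the bundles $\CO$, $S$ and $Q$, with fibres $W_X$, $U_X$ and $Q_X$. Their ranks are $1$, $p$ and $q$. For a Hilbert space $\CH$ we also use the trivial bundle $\CH\otimes\CO$, possibly of infinite rank. Its elements are columns with entries in $\CH$, on which scalar matrices act by multiplication.

\subsection{Families and exact sequences}

A \emph{family} $Y$ over a complex manifold $M$ is a holomorphic vector bundle $W_Y$ on $M$ together with a subbundle $U_Y\subset W_Y\otimes V$, such that all fibres are points of $\Omega$. A local frame of $W_Y$ defines a map to some $\Omega_n$. The pullbacks of $E_n$ by these maps are glued by applying $E$ to the transition matrices. This gives a holomorphic vector bundle $E(Y)$ on $M$.

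The functor $Y\mapsto E(Y)$ commutes with pullback. For a vector bundle $G$ on $M$, condition (i) gives an isomorphism $E(Y\otimes G)=E(Y)\otimes G$, natural in $Y$ and $G$. A sequence of points or families is \emph{exact} if the sequences of $W$'s and of $U$'s are both exact.

\begin{lem}\label{lem:exact}
Let $0\to X\to N\to Y\to0$ be an exact sequence of points with $X,Y\in\Omega$. Then $N\in\Omega$, and $0\to E_X\to E_N\to E_Y\to0$ is exact. Consequently $E$ takes short exact sequences of families to short exact sequences of vector bundles.
\end{lem}

\begin{proof}
Choose a splitting $W_N=W_X\oplus W_Y$. There is $z\in\Hom(U_Y,Q_X)$ such that $N=N_1$, where
$$U_{N_t}=\{(x,u)\in(W_X\otimes V)\oplus U_Y:\ x+U_X=t\,z(u)\},\qquad t\in\C.$$
We have $N_0=X\oplus Y$, and $\sm{t&0\\0&1}$ is an isomorphism $N\to N_t$ for $t\neq0$. As $\Omega$ is open and invariant, all $N_t$ belong to $\Omega$. The complex $0\to E_X\to E_{N_t}\to E_Y\to0$ depends holomorphically on $t$ and is exact at $t=0$. It is therefore exact for small $t\ne0$, where it is isomorphic to the given complex.
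\end{proof}

\subsection{Noncommutative hermitian structures}

\begin{defn}
A \emph{hermitian structure} on $E$ is a choice of an inner product on $E_X$ for all $n$ and $X\in\Omega_n$, such that $E(u):E_X\to E_{uX}$ is unitary for unitary $u$, and $E_{X\oplus Y}=E_X\oplus E_Y$ as Hilbert spaces. It is \emph{semi-negative} if $\|s(t)\|^2$ is subharmonic for every holomorphic map $s$ from a disc to the total space of some $E_n$.
\end{defn}

For metrics of class $C^2$, the last condition says that each $E_n$ has semi-negative Chern curvature in the sense of Griffiths. We make no such smoothness assumption.

\section{Semi-negative noncommutative hermitian structures}\label{sec:neg}

Throughout this section $E$ is a semi-negative hermitian nc bundle on $\Omega$. We first show that the metric depends linearly on the inner product of $\C^n$, and then construct the Hilbert space.

\subsection{The metric along a similarity orbit}

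For $X\in\Omega_n$ and a positive definite matrix $P=g^*g$, define a quadratic form on $E_X$ by
$$h_X(P)[v]=\|E(g)v\|^2 .$$
By unitary invariance it does not depend on the choice of $g\in\mathrm{GL}(n,\C)$. Directly from the definitions, $h_X(tP)=t\,h_X(P)$ for $t>0$, and
\begin{align}
h_{X\oplus Y}(P\oplus P')[v\oplus w]&=h_X(P)[v]+h_Y(P')[w],\label{eq:sum}\\
h_Y(P)[E(\alpha)v]&=h_X(\alpha^*P\alpha)[v]\label{eq:nat}
\end{align}
for invertible intertwiners $\alpha:X\to Y$.

\begin{lem}\label{lem:linear}
The map $P\mapsto h_X(P)$ is additive. It therefore extends to a real linear map on hermitian matrices, and $h_X(P)\ge0$ for $P\ge0$.
\end{lem}

\begin{proof}
Write $h=h_X$. Given $P_+,P_->0$, put $P=\frac12(P_++P_-)$, $\Delta=\frac12(P_+-P_-)$ and
$$R=P-\Delta P^{-1}\Delta=2(P_+^{-1}+P_-^{-1})^{-1}.$$
For $\zeta\in\C$ let
$$g(\zeta)=\begin{bmatrix}P^{1/2}&\zeta P^{-1/2}\Delta\\0&R^{1/2}\end{bmatrix},\qquad u(\zeta)=\frac1{\sqrt2}\begin{bmatrix}I&\zeta I\\I&-\zeta I\end{bmatrix}.$$
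Then $g(\zeta)$ is invertible and $g(0)^*g(0)=P\oplus R$. For $|\zeta|=1$ we have
$$g(\zeta)^*g(\zeta)=P_\zeta:=\begin{bmatrix}P&\zeta\Delta\\\bar\zeta\Delta&P\end{bmatrix}=u(\zeta)^*(P_+\oplus P_-)u(\zeta).$$
Since $u(\zeta)$ intertwines $X\oplus X$ with itself, \eqref{eq:sum} and \eqref{eq:nat} give
\begin{equation}\label{eq:circle}
h_{X\oplus X}(P_\zeta)[v\oplus w]=\tfrac12h(P_+)[v+\zeta w]+\tfrac12h(P_-)[v-\zeta w],\qquad|\zeta|=1.
\end{equation}

Apply the sub-mean value inequality on the unit disc to the holomorphic map $\zeta\mapsto E(g(\zeta))(v\oplus0)$. By \eqref{eq:circle},
\begin{equation}\label{eq:convex}
h(P)\le\tfrac12h(P_+)+\tfrac12h(P_-).
\end{equation}

Apply it next to $\zeta\mapsto E(g(\zeta))(\zeta v\oplus v)$. The squared norm equals $h(R)[v]$ at the centre and $2h(P_+)[v]$ on the circle. Hence $h(R/2)\le h(P_+)$. As $P_-$ varies, $R/2$ runs over all matrices $P'$ with $0<P'<P_+$. Thus, at every point of $\Omega$,
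\begin{equation}\label{eq:mono}
0<P'<P''\quad\text{implies}\quad h(P')\le h(P'').
\end{equation}

Finally we pass from monotonicity to concavity, by the device used for operator monotone functions in \cite{HP}. Given $\epsilon>0$, we have $P_1<(1+\epsilon)P\oplus cI$ for large $c$. Apply \eqref{eq:mono} at $X\oplus X$ to the vector $v\oplus0$, and use \eqref{eq:circle} with $\zeta=1$. The result is
$$\tfrac12h(P_+)+\tfrac12h(P_-)\le(1+\epsilon)h(P).$$
So equality holds in \eqref{eq:convex}, and additivity follows by homogeneity. For $P\ge0$, let $\epsilon\to0$ in $h(P)+\epsilon h(I)\ge0$.
\end{proof}

\begin{lem}\label{lem:nat}
Equation \eqref{eq:nat} holds for every intertwiner $\alpha:X\to Y$ and every hermitian $P$.
\end{lem}

\begin{proof}
By linearity, \eqref{eq:sum} and the invertible case of \eqref{eq:nat} hold for all hermitian matrices. If $P'$ is hermitian with zero diagonal blocks, conjugation by $I\oplus-I$ shows that $h_{X\oplus Y}(P')[v\oplus0]=0$. Hence $h_{X\oplus Y}(P')[v\oplus0]=h_X(P'_{11})[v]$ for every hermitian $P'$. Now $g=\sm{I&0\\\alpha&I}$ is an automorphism of $X\oplus Y$, so
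\begin{align*}
h_Y(P)[E(\alpha)v]&=h_{X\oplus Y}(0\oplus P)[E(g)(v\oplus0)]\\
&=h_{X\oplus Y}(g^*(0\oplus P)g)[v\oplus0]=h_X(\alpha^*P\alpha)[v].\qedhere
\end{align*}
\end{proof}

\subsection{Construction of the Hilbert space}

A homomorphism $\gamma:E\to\CH\otimes\CO$ is \emph{minimal} if the entries of the vectors $\gamma(v)$ span a dense subspace of $\CH$. Because $\Omega$ is closed under direct sums, every element of this span has the form $\xi\gamma(v)$ for a single vector $v$ and a scalar row $\xi$.

\begin{thm}\label{thm:embed}
A hermitian structure on an nc holomorphic vector bundle $E$ over an invariant nc set is semi-negative if and only if there are a Hilbert space $\CH$ and an isometric homomorphism $\gamma:E\to\CH\otimes\CO$. One can take $\gamma$ minimal. Then $\CH$ is separable and $(\CH,\gamma)$ is unique up to a unitary operator. In particular, every semi-negative hermitian structure is real analytic.
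\end{thm}

\begin{proof}
The squared norm of a holomorphic map into a Hilbert space is subharmonic, which proves sufficiency. Suppose that $E$ is semi-negative.

\emph{Construction.} Write $h_X(P)(\cdot,\cdot)$ for the sesquilinear form associated with $h_X(P)$. Consider triples $(X,\xi,v)$ with $X\in\Omega_n$, $\xi\in\C^{1\times n}$ and $v\in E_X$, and define
$$k\big((X,\xi,v),(X',\xi',v')\big)=h_{X\oplus X'}\big([\xi\ \ \xi']^*[\xi\ \ \xi']\big)(v\oplus0,\,0\oplus v').$$
Let $\alpha_i:X^i\to Y$ be finitely many intertwiners, $v_i\in E_{X^i}$, and $\sigma$ a row. Lemma \ref{lem:nat}, polarized and applied to $[\alpha_i\ \ \alpha_j]:X^i\oplus X^j\to Y$, gives
$$k\big((X^i,\sigma\alpha_i,v_i),(X^j,\sigma\alpha_j,v_j)\big)=h_Y(\sigma^*\sigma)\big(E(\alpha_i)v_i,E(\alpha_j)v_j\big).$$
Any finite list of triples has this form, with $Y=\bigoplus X^i$. So $k$ is a positive semidefinite kernel. Hence there are a Hilbert space $\CH$ and vectors $[X,\xi,v]$ with dense span in $\CH$, such that
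\begin{equation}\label{eq:gram}
\Big\|\sum_i\lambda_i[X^i,\sigma\alpha_i,v_i]\Big\|^2=h_Y(\sigma^*\sigma)\Big[\sum_i\lambda_iE(\alpha_i)v_i\Big],\qquad\lambda_i\in\C.
\end{equation}
It follows that $[X,\xi,v]$ is linear in $v$ and that $[X,\sigma\alpha,v]=[Y,\sigma,E(\alpha)v]$. Taking $Y=X\oplus X$ with the intertwiners $\sm{\lambda I\\I}$, $\sm{I\\0}$ and $\sm{0\\I}$ shows that $[X,\xi,v]$ is also linear in $\xi$.

We may therefore define $\gamma(v)\in\CH\otimes\C^n$ by $\xi\gamma(v)=[X,\xi,v]$. Then $\gamma(E(\alpha)v)=\alpha\gamma(v)$. With $e_1,\ldots,e_n$ the standard basis,
$$\|\gamma(v)\|^2=\sum_ih_X(e_ie_i^*)[v]=h_X(I)[v]=\|v\|^2.$$

\emph{Holomorphy.} Let $s(t)\in E_{X(t)}$ be holomorphic on a disc. Put $f(t)=[X(t),\xi,s(t)]$, fix a vector $x=[Y,\sigma,w]$, and let $\varphi(t)=\langle f(t),x\rangle$. Being subharmonic, $\|s\|^2$ is locally bounded, and so is $\|f\|\le\|\xi\|\|s\|$. Let $P=I+[\xi\ \ \sigma]^*[\xi\ \ \sigma]$. For each $\lambda\in\C$ the function
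$$h_{X(t)\oplus Y}(P)[s(t)\oplus\lambda w]=\|f(t)+\lambda x\|^2+\|s(t)\|^2+|\lambda|^2\|w\|^2$$
is subharmonic, since it is the squared norm of $E(P^{1/2})(s(t)\oplus\lambda w)$.

Subtract the terms independent of $t$, divide by $|\lambda|$, and let $\lambda\to\infty$ along a ray. The convergence is locally uniform, so $\operatorname{Re}(e^{i\vartheta}\varphi)$ is subharmonic for every $\vartheta$. Thus $\varphi$ is harmonic. Replacing $s(t)$ by $ts(t)$ shows that $t\varphi$ is harmonic too. Therefore $\bar\partial\varphi=\partial\bar\partial(t\varphi)=0$. Since $f$ is locally bounded and the vectors $x$ have dense span, $f$ is holomorphic. By Hartogs' theorem, $\gamma$ is weakly holomorphic on each $E_n$, and hence holomorphic. The continuity of $\gamma$ makes $\CH$ separable.

\emph{Uniqueness.} If $\gamma'$ is any isometric homomorphism, then $\|g\gamma'(v)\|^2=h_X(g^*g)[v]$ for invertible $g$. By linearity, $\|\xi\gamma'(v)\|^2=h_X(\xi^*\xi)[v]$. If $\gamma'$ is minimal, $\xi\gamma(v)\mapsto\xi\gamma'(v)$ therefore extends to a unitary operator.
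\end{proof}

\begin{ex}
Similarity invariance cannot be weakened to unitary invariance. On the set of square matrices $X$ with $X+X^*<I$, give $\CO$ the metric
$$\langle(I-X-X^*)^{-1}v,v\rangle=\sup_x\big(2\operatorname{Re}\langle v,x\rangle-\langle(I-X-X^*)x,x\rangle\big).$$
It is convex in $(X,v)$, hence semi-negative. For a metric induced from $\CH\otimes\CO$, isometric intertwiners act isometrically. However, for $0<t<1$ the column $e_1$ intertwines the scalar $0$ with $\sm{0&t\\0&0}$, and it multiplies squared norms by $(1-t^2)^{-1}$.
\end{ex}

\section{Curvature and the noncommutative Cowen-Douglas class}\label{sec:CD}

In this section $\Omega\subset\C^d_{nc}$. We recall the nc Cowen-Douglas class, introduce the mixed curvature, and use it to characterize the bundles of that class.

\subsection{Noncommutative Cowen-Douglas bundles}

Let $\bT=(T_1,\ldots,T_d)$ be bounded operators on $\CH$. For $X\in\Omega_n$ put
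$$D_{\bT-X}=(T_j\otimes I-I\otimes X_j)_{j=1}^d:\CH\otimes\C^n\to(\CH\otimes\C^n)^d.$$
The tuple belongs to $\mathrm B_r(\Omega)_{nc}$ if every $D_{\bT-X}$ has closed range and a kernel of dimension $rn$, and the entries of the vectors in these kernels span a dense subspace of $\CH$.

This is the definition of \cite{DV} written for columns. The operator used there acts on $\CH^{n\times n}$ and is a sum of $n$ copies of ours, with $X$ transposed. The conditions pass to the similarity envelope of an nc domain, so the invariance of $\Omega$ is no restriction.

The kernels form an nc holomorphic subbundle $E_{\bT}$ of $\CH\otimes\CO$, by the argument of \cite{CS}. Indeed, let $D=D_{\bT-X}$ and let $D^\dagger$ be its Moore-Penrose inverse. For $X'$ near $X$, the invertible operator $I+D^\dagger(D_{\bT-X'}-D)$ maps $\ker D_{\bT-X'}$ into $\ker D$. It maps onto $\ker D$ because the dimensions agree, and so it gives a holomorphic trivialization.

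\subsection{Mixed curvature}

Let $E$ be semi-negative of rank $r\ge1$. By Theorem \ref{thm:embed} its Chern curvature $\Theta$ is defined, and we may regard $E$ as a minimal subbundle of $\CH\otimes\CO$. Gauss' formula for a subbundle of a flat bundle reads
\begin{equation}\label{eq:gauss}
-\langle\Theta_X(Z,\bar Z)v,v\rangle=\dist(s'(0),E_X)^2,
\end{equation}
where $s$ is any holomorphic section over $t\mapsto X+tZ$ with $s(0)=v$.

\begin{defn}
Let $X\in\Omega_n$, $Y\in\Omega_m$, $Z\in(\C^{n\times m})^d$ and $w\in E_Y$. The \emph{mixed curvature}, taken with the sign that makes it nonnegative, is
$$\kappa_{X,Y}(Z;w)=-\big\langle\Theta_{X\oplus Y}(\widetilde Z,\overline{\widetilde Z})(0\oplus w),\,0\oplus w\big\rangle,\qquad\widetilde Z=\sm{0&Z\\0&0}.$$
We denote by $c(X)$ the infimum, and by $C(X)$ the supremum, of $\kappa_{X^{\oplus k},Y}(Z;w)$ over all $k\in\N$, all $Y\in\Omega$, all unit vectors $w\in E_Y$, and all $Z$ with $\sum_jZ_j^*Z_j=I$.
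\end{defn}

These numbers depend only on the hermitian bundle. To compute them, write $N(Z)=\sm{X&Z\\0&Y}$. By Lemma \ref{lem:exact}, $w$ has a lift $(u,w)\in E_{N(Z)}$. Since $\sm{t&0\\0&1}$ intertwines $N(Z)$ with $N(tZ)$, the map $s(t)=(tu,w)$ is a section over $N(tZ)$. Thus \eqref{eq:gauss} gives
\begin{equation}\label{eq:kappa}
\kappa_{X,Y}(Z;w)=\dist(u,E_X)^2\quad\text{whenever}\quad(u,w)\in E_{N(Z)}.
\end{equation}

\begin{lem}\label{lem:pinch}
If $C(X)<\infty$, then for all $Y$, $Z$ and $w$,
$$c(X)\sum_j\|Z_jw\|^2\le\kappa_{X,Y}(Z;w)\le C(X)\sum_j\|Z_jw\|^2.$$
\end{lem}

\begin{proof}
Let $Y\in\Omega_m$ and $X'=X^{\oplus m}$. Choose $Z'\in(\C^{nm\times m})^d$ with $Z'_1$ injective, and put $Z^\epsilon=\sm{Z\\\epsilon Z'}$ for $\epsilon>0$. Let $(u,u',w)$ be a lift of $w$ for $Z^1$. Then $(u,\epsilon u',w)$ is a lift for $Z^\epsilon$, and $(u,w)$ is a lift for $Z$.

The matrix $g=\big(\sum_j(Z_j^\epsilon)^*Z_j^\epsilon\big)^{1/2}$ is invertible. Applying the similarity $I\oplus I\oplus g$ and using \eqref{eq:kappa}, we get
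$$\kappa_{X\oplus X',\,gYg^{-1}}(Z^\epsilon g^{-1};gw)=\kappa_{X,Y}(Z;w)+\epsilon^2\dist(u',E_{X'})^2.$$
The tuple $Z^\epsilon g^{-1}$ is normalized as in the definition of $c(X)$ and $C(X)$. So the left side lies between $c(X)\|gw\|^2$ and $C(X)\|gw\|^2$. Finally, $\|gw\|^2\to\sum_j\|Z_jw\|^2$ as $\epsilon\to0$.
\end{proof}

\subsection{Characterization of the Cowen-Douglas bundles}

\begin{thm}\label{thm:CD}
Let $E$ be a hermitian nc holomorphic vector bundle of rank $r\ge1$ on an invariant nc set $\Omega\subset\C^d_{nc}$. The following are equivalent.
\begin{itemize}
\item[(1)] $E$ is isometrically isomorphic to $E_{\bT}$ for some $\bT\in\mathrm B_r(\Omega)_{nc}$.
\item[(2)] $E$ is semi-negative, and $0<c(X)\le C(X)<\infty$ for every $X\in\Omega$.
\end{itemize}
In this case $\bT$ is unique up to unitary equivalence, and
$$c(X)=\|D_{\bT-X}\|^{-2},\qquad C(X)=\|D_{\bT-X}^\dagger\|^2.$$
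\end{thm}

\begin{proof}
Assume (1), and write $D=D_{\bT-X}$. For $w\in E_Y$, the relation $(u,w)\in E_{N(Z)}$ means that $Du=(Z_jw)_j$. By \eqref{eq:kappa},
$$\|D\|^{-2}\sum_j\|Z_jw\|^2\le\kappa_{X,Y}(Z;w)\le\|D^\dagger\|^2\sum_j\|Z_jw\|^2.$$
Replacing $X$ by $X^{\oplus k}$ changes neither norm. Hence $c(X)\ge\|D\|^{-2}$ and $C(X)\le\|D^\dagger\|^2$, which proves (2).

Assume (2), and embed $E$ minimally in $\CH\otimes\CO$. Let $\CH_0$ be the span of the entries of its vectors. Every element of $\CH_0\otimes\C^n$ has the form $\beta w$, with $w\in E_Y$ for some $Y\in\Omega_m$ and $\beta\in\C^{n\times m}$. Fix $X\in\Omega_n$ and put $Z_j=\beta Y_j-X_j\beta$. Then $\sm{\beta\\I}$ intertwines $Y$ with $N(Z)$, so $(\beta w,w)\in E_{N(Z)}$. Equation \eqref{eq:kappa} and Lemma \ref{lem:pinch} yield
\begin{equation}\label{eq:two}
c(X)\sum_j\|Z_jw\|^2\le\dist(\beta w,E_X)^2\le C(X)\sum_j\|Z_jw\|^2.
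\end{equation}

Take $\beta=e_1\xi$, where $\xi$ is a row. The first inequality gives
$$\Big(\sum_j\|\xi Y_jw\|^2\Big)^{1/2}\le\Big(c(X)^{-1/2}+\Big\|\sum_jX_j^*X_j\Big\|^{1/2}\Big)\|\xi w\|.$$
Linear combinations of the expressions $\xi w$ are formed by direct sums, compatibly with $\xi w\mapsto\xi Y_jw$. Hence $T_j(\xi w)=\xi Y_jw$ is a well defined bounded linear operator on $\CH_0$, and it extends to $\CH$.

By construction $D_{\bT-X}(\beta w)=(Z_jw)_j$. So \eqref{eq:two} extends by continuity to
$$c(X)\|D_{\bT-X}u\|^2\le\dist(u,E_X)^2\le C(X)\|D_{\bT-X}u\|^2,\qquad u\in\CH\otimes\C^n.$$
Thus $\ker D_{\bT-X}=E_X$ and the range is closed, which proves (1). We also obtain $\|D_{\bT-X}\|^2\le c(X)^{-1}$ and $\|D_{\bT-X}^\dagger\|^2\le C(X)$. Together with the first paragraph, this proves the two formulas.

Uniqueness follows from Theorem \ref{thm:embed}, because any tuple with eigenbundle $E$ satisfies $T_j(\xi w)=\xi Y_jw$.
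\end{proof}

\begin{cor}
Let $\bT,\bT'\in\mathrm B_r(\Omega)_{nc}$.
\begin{itemize}
\item[(i)] If $0\in\Omega_1$, then $\sum_jT_j^*T_j\le I$ if and only if $c(0)\ge1$.
\item[(ii)] $\bT$ and $\bT'$ are similar if and only if there is an isomorphism $\Phi:E_{\bT}\to E_{\bT'}$ such that $\|\Phi_X\|$ and $\|\Phi_X^{-1}\|$ are bounded on $\Omega$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) is the formula for $c(0)$. In (ii), a similarity restricts to such an isomorphism. Conversely, suppose that $\|\Phi_X\|\le b$ for all $X$. Then $\|g\Phi(w)\|\le b\|gw\|$ for all invertible $g$. Taking $g=(\xi^*\xi+\epsilon I)^{1/2}$ and letting $\epsilon\to0$ gives $\|\xi\Phi(w)\|\le b\|\xi w\|$. So $\xi w\mapsto\xi\Phi(w)$ extends to a bounded operator intertwining $\bT$ and $\bT'$. Its inverse is obtained in the same way from $\Phi^{-1}$.
\end{proof}

\begin{rem}
For the adjoints of the creation operators on the full Fock space, $D_{\bT-0}$ is a coisometry, so $c(0)=C(0)=1$. Part (i) is thus a comparison of curvatures with the free backward shift.
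\end{rem}

\section{A difference-differential operator for vector bundles}\label{sec:dd}

The difference-differential of an nc function is read off from its values on upper triangular matrices. In this section we evaluate an nc bundle $E$ on a universal upper triangular point, and integrate the result over a compact family. No metric is involved. We work in the derived category of sheaves of modules on a complex manifold, so quasi-isomorphisms of complexes may be inverted.

\subsection{The universal extension}

Let $X$ and $Y$ be families over the same manifold. Consider the vector bundles
$$C^0=\Hom(W_Y,W_X),\qquad C^1=\Hom(U_Y,Q_X),$$
and the map $\partial:C^0\to C^1$ given by $(\partial\alpha)(u)=(\alpha\otimes1)u+U_X$. Its kernel in each fibre consists of the intertwiners. Let
$$K(Y,X)=\big[K^{-1}\xrightarrow{\ \partial^*\ }K^0\big]=\big[U_Y\otimes Q_X^*\to W_Y\otimes W_X^*\big]$$
be the dual complex, placed in degrees $-1$ and $0$.

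Define $N$ by $W_N=\Hom(C^1,W_X)\oplus W_Y$ and
$$U_N=\{(\varphi,u)\in\Hom(C^1,W_X\otimes V)\oplus U_Y:\ \varphi(z)+U_X=-z(u)\text{ for all }z\in C^1\}.$$
There is an exact sequence
\begin{equation}\label{eq:univ}
0\to X\otimes K^{-1}\to N\to Y\to0,
\end{equation}
so $N$ is a family by Lemma \ref{lem:exact}.

Define $\rho:W_N\to\Hom(C^0,W_X)$ by
$$\rho(\varphi,w)(\alpha)=\varphi(\partial\alpha)+\alpha w.$$
If $(\varphi,u)\in U_N$, then $\varphi(\partial\alpha)+(\alpha\otimes1)u\in U_X$ for every $\alpha$. So $\rho$ is an intertwiner $N\to X\otimes K^0$. It restricts to $1\otimes\partial^*$ on $X\otimes K^{-1}$.

Applying $E$ gives maps of complexes
\begin{equation}\label{eq:theta}
E(Y)\longleftarrow\big[E(X)\otimes K^{-1}\to E(N)\big]\xrightarrow{\ (1,E(\rho))\ }E(X)\otimes K(Y,X).
\end{equation}
The left arrow is a quasi-isomorphism by \eqref{eq:univ} and Lemma \ref{lem:exact}. We obtain a morphism
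$$\theta:E(Y)\to E(X)\otimes K(Y,X).$$
The diagram \eqref{eq:theta} is natural in $Y$ and in $E$, and it commutes with pullback.

\begin{lem}\label{lem:trace}
For $Y=X$, evaluation at $I\in C^0$ defines a map of complexes $\tr:K(X,X)\to\CO$, and $(1\otimes\tr)\circ\theta$ is the identity of $E(X)$.
\end{lem}

\begin{proof}
Since $\partial I=0$, the map $\tr$ annihilates the image of $\partial^*$. For the same reason $\rho(\varphi,w)(I)=w$. So $(1\otimes\tr)\rho$ is the projection $N\to X$, which induces the left arrow in \eqref{eq:theta}.
\end{proof}

\subsection{Integration over a compact family}

Let $X$ be a family over a compact manifold $M_0$. Fix a finite Stein cover of $M_0$, and form the alternating \v{C}ech complexes
$$\bA=\check C(M_0,E(X)\otimes Q_X^*),\qquad\bB=\check C(M_0,E(X)\otimes W_X^*).$$
They are bounded and have finite dimensional cohomology. The inclusion $Q_X^*\subset W_X^*\otimes V^*$ induces a map of complexes $\bA\otimes V\to\bB$. For a family $Y$ over any manifold $M$, this map defines a complex of sheaves on $M$,
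$$\bL(Y)=\Cone(\bA\otimes U_Y\to\bB\otimes W_Y).$$

Pull back $Y$ and $X$ to $M\times M_0$, and let $\pi$ be the projection onto $M$. The \v{C}ech complex in the direction of $M_0$ computes $R\pi_*$. The K\"unneth formula \cite{Kaup} says that $R^i\pi_*(G\boxtimes G_0)=G\otimes H^i(M_0,G_0)$ for vector bundles $G$ on $M$ and $G_0$ on $M_0$. Hence the natural map
$$\bL(Y)\to R\pi_*\big(E(X)\otimes K(Y,X)\big)$$
is a quasi-isomorphism. Composing $E(Y)\to R\pi_*\pi^*E(Y)$ with $R\pi_*\theta$ now gives a morphism
\begin{equation}\label{eq:eta}
\eta_Y:E(Y)\to\bL(Y).
\end{equation}

Every arrow used here is a map of \v{C}ech complexes that is natural in $Y$ and $E$ and commutes with pullback of cochains along a holomorphic map $M'\to M$. Also, $\bL(Y)$ is a bounded complex of flat sheaves. Therefore $\eta$ is natural in $Y$ and $E$, and it commutes with pullback, in particular with restriction to a point of $M$.

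\begin{prop}\label{prop:split}
There is a morphism $\varepsilon:\bL(X)\to E(X)$, natural in the vector bundle $E(X)$, with $\varepsilon\eta_X=1$. Thus $E(X)$ is a direct summand of $\bL(X)$.
\end{prop}

\begin{proof}
Take $M=M_0$ and $Y=X$, and let $\delta:M_0\to M_0\times M_0$ be the diagonal. For a bounded complex $F$ of vector bundles on the product, restriction to the diagonal gives a natural morphism $R\pi_*F\to\delta^*F$. For $F=\pi^*E(X)$ it is a left inverse of $E(X)\to R\pi_*\pi^*E(X)$. Let $\varepsilon$ be restriction to the diagonal followed by $1\otimes\tr$. Then $\varepsilon\eta_X=(1\otimes\tr)\circ\delta^*\theta$, which is the identity by Lemma \ref{lem:trace}.
\end{proof}

\begin{cor}\label{cor:vanish}
Let $X$ be a family and $G$ a vector bundle over a compact manifold. If $G\otimes U_X$ and $G\otimes W_X$ have no cohomology in any degree, then neither has $G\otimes E(X)$.
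\end{cor}

\begin{proof}
The hypercohomology of $G\otimes\bL(X)$ vanishes, and the cohomology of $G\otimes E(X)$ is a direct summand of it.
\end{proof}

\section{Vector bundles on noncommutative Grassmannians}\label{sec:class}

In this section $\Gr^{ss}_{nc}\subset\Omega\subset\Gr_{nc}$. We first determine which pencils define bundles. We then show that \eqref{eq:eta}, formed with the scalar level as the compact family, is an isomorphism.

\subsection{Linear pencils}

A \emph{pencil} is a linear map $\ell:A\otimes V\to B$, where $A$ and $B$ are finite dimensional. In other words, it is a representation of the Kronecker quiver with $p+q$ arrows. Its transpose is $\ell^\top:B^*\otimes V\to A^*$. Its value at a point $Y$ is the restriction
$$L(Y):A\otimes U_Y\to B\otimes W_Y$$
of $\ell\otimes1$. On $\C^d_{nc}$ this is the usual expression $\ell_0\otimes I+\sum_j\ell_j\otimes Y_j$.

If $L$ is injective at every point of $\Omega$, then $\coker L$ is an nc holomorphic vector bundle of rank $\dim B-p\dim A$. If $L$ is surjective at every point, then $\ker L$ is one of rank $p\dim A-\dim B$.

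\begin{prop}\label{prop:pencil}
The map $L(Y)$ is injective at every semistable point if and only if
\begin{equation}\label{eq:inj}
p\dim\big(\ker\ell\cap(A'\otimes V)\big)<\dim A'\quad\text{for all }0\ne A'\subset A.
\end{equation}
It is surjective at every semistable point if and only if
\begin{equation}\label{eq:surj}
\dim\big(\ker\ell^\top\cap(B'\otimes V)\big)<p\dim B'\quad\text{for all }0\ne B'\subset B^*.
\end{equation}
\end{prop}

\begin{proof}
We need two observations about a subspace $U_0\subset W_0\otimes V$ with $W_0\ne0$.

(a) If $\dim U_0\le p\dim W_0$, there are a nonzero semistable $Y$ and a surjection $W_0\to W_Y$ carrying $U_0$ into $U_Y$. Indeed, enlarge $U_0$ to have dimension $p\dim W_0$. If the resulting point is not semistable, a proper nonzero $W'$ violates \eqref{eq:ss}. The image of $U_0$ in $(W_0/W')\otimes V$ then has dimension less than $p\dim(W_0/W')$, and we conclude by induction on $\dim W_0$.

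(b) If $\dim U_0\ge p\dim W_0$, there is a nonzero semistable $Y$ with $W_Y\subset W_0$ and $U_Y\subset U_0$. Indeed, take $W_Y\neq0$ minimal with $\dim(U_0\cap(W_Y\otimes V))\ge p\dim W_Y$, and take any $U_Y$ of dimension $p\dim W_Y$ in this intersection.

Let $Y$ be semistable and $0\ne x\in\ker L(Y)$. Choose minimal subspaces $A'\subset A$ and $U'\subset U_Y$ with $x\in A'\otimes U'$, so that $\dim A'=\dim U'$. Choose a minimal $W'$ with $U'\subset W'\otimes V$, and put $J=\ker\ell\cap(A'\otimes V)$. Since $x\in J\otimes W_Y$, we have $\dim W'\le\dim J$. Semistability gives $\dim A'\le p\dim W'\le p\dim J$, so \eqref{eq:inj} fails.

Conversely, suppose that $A'\neq0$ and $\dim A'\le p\dim J$, with $J$ defined as before. The identity tensor $x_0\in J\otimes J^*$ lies in $A'\otimes U_0$ for some $U_0\subset J^*\otimes V$ with $\dim U_0\le\dim A'$. Apply (a) with $W_0=J^*$. The image of $x_0$ is a nonzero element of $\ker L(Y)$.

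For the second assertion, note that a functional on $B\otimes W_Y$ is a linear map $\lambda:W_Y\to B^*$. It annihilates the range of $L(Y)$ exactly when $(\lambda\otimes1)U_Y\subset\ker\ell^\top$. If $Y$ is semistable, \eqref{eq:ss} applied to $\ker\lambda$ gives $\dim(\lambda\otimes1)U_Y\ge p\dim\lambda(W_Y)$. So the range of a nonzero annihilating $\lambda$ violates \eqref{eq:surj}. Conversely, if $B'$ violates \eqref{eq:surj}, apply (b) with $W_0=B'$ and $U_0=\ker\ell^\top\cap(B'\otimes V)$, and let $\lambda$ be the inclusion.
\end{proof}

\subsection{The scalar level}

Fix an nc holomorphic vector bundle $E$ on $\Omega$. From now on $\bL$ and $\eta$ are formed with the tautological family $X$ over $M_0=\Gr(p,V)$. Thus $W_X=\CO$, $U_X=S$, $Q_X=Q$ and $E(X)=E_1$. We use the following cases of Bott's theorem \cite{Bott}:
\begin{equation}\label{eq:bott}
H^*(S)=H^*(Q^*)=0,\qquad H^*(\CO)=\C,\qquad H^*(Q^*\otimes S)=\C[-1].
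\end{equation}
The last formula means that the cohomology of the cotangent bundle is one dimensional and lies in degree one.

\begin{lem}\label{lem:one}
The morphism $\eta_X:E_1\to\bL(X)$ is an isomorphism.
\end{lem}

\begin{proof}
By Proposition \ref{prop:split}, $\bL(X)=\Cone(\bA\otimes S\to\bB\otimes\CO)$ is isomorphic to $E_1\oplus F$, where $F$ is the cone of $\eta_X$. By \eqref{eq:bott},
\begin{align*}
H^*(\bL(X))&\cong H^*(\bB)=H^*(E_1),\\
H^*(Q^*\otimes\bL(X))&\cong H^*(\bA)=H^*(Q^*\otimes E_1).
\end{align*}
These spaces are finite dimensional, so $H^*(F)=H^*(Q^*\otimes F)=0$. The sequence $0\to Q^*\to V^*\otimes\CO\to S^*\to0$ then gives $H^*(S^*\otimes F)=0$. Thus no shift of $\CO$ or $S$ has a nonzero morphism to $F$. Hence neither has $\bL(X)$. Since $F$ is a direct summand of $\bL(X)$, it is zero.
\end{proof}

The map $\bA\otimes V\to\bB$ is a bounded complex of representations of the Kronecker quiver. Its cohomology consists of the pencils
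\begin{equation}\label{eq:pencils}
\ell^i:A^i\otimes V\to B^i,\qquad A^i=H^i(E_1\otimes Q^*),\quad B^i=H^i(E_1).
\end{equation}
The path algebra of a quiver is hereditary, so this complex is quasi-isomorphic to the direct sum of its shifted cohomology modules. Consequently, naturally in the family $Y$ and compatibly with pullback,
\begin{equation}\label{eq:formal}
\bL(Y)\cong\bigoplus_i\big[A^i\otimes U_Y\xrightarrow{\ L^i(Y)\ }B^i\otimes W_Y\big],
\end{equation}
where the $i$-th summand lies in degrees $i-1$ and $i$.

By Lemma \ref{lem:one}, $L^i(X):A^i\otimes S\to B^i\otimes\CO$ is an isomorphism for $i\ne0,1$. Taking global sections gives $B^i=0$, and then $A^i=0$. Only $\ell^0$ and $\ell^1$ remain.

\subsection{Passage to the higher levels}

Call a point $Y\in\Omega$ \emph{good} if $\eta_Y$ is an isomorphism, and \emph{bad} otherwise. Scalar points are good by Lemma \ref{lem:one}. By naturality, a direct sum is good exactly when both summands are good.

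\begin{lem}\label{lem:plane}
Let $Y$ be a family over $\PP^2$ with $W_Y\cong\CO^n$ and $U_Y\cong\CO(-1)^{pn}$. If only finitely many fibres are bad, or if all fibres over some line are good, then all fibres are good.
\end{lem}

\begin{proof}
Let $F$ be the cone of $\eta_Y$. By \eqref{eq:formal} it is locally a bounded complex of vector bundles of finite rank. The set of bad fibres is therefore the union of the supports of its coherent cohomology sheaves. This set is analytic, so it is finite if it misses a line.

The bundles $\CO(-1)$ and $\CO(-2)$ have no cohomology on $\PP^2$. Hence $\bL(Y)(-1)$ has no hypercohomology. By Corollary \ref{cor:vanish}, applied to the family $Y$, the bundle $E(Y)(-1)$ has no cohomology either. So $F(-1)$ has no hypercohomology. Its cohomology sheaves have finite support, so its $i$-th hypercohomology is the space of sections of its $i$-th cohomology sheaf. All these sheaves must vanish.
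\end{proof}

Let $\Pi$ be the projective space of nonzero linear maps $y:\C^{pn}\to\C^n\otimes V$. Let $\Sigma\subset\Pi$ consist of the maps that fail to be injective with semistable image.

\begin{lem}\label{lem:codim}
The set $\Sigma$ is algebraic, of codimension at least $n+1$.
\end{lem}

\begin{proof}
A map $y$ lies in $\Sigma$ exactly when $y(U')\subset W'\otimes V$ for some $W'\subset\C^n$ of dimension $b\in\{0,\ldots,n-1\}$ and some $U'\subset\C^{pn}$ of dimension $a=pb+1$. For fixed $U'$ and $W'$ this imposes $(p+q)a(n-b)$ independent linear conditions. The pair $(U',W')$ varies in a projective variety of dimension $a(pn-a)+b(n-b)$. The difference of these numbers is
$$(n-b)(qa-b)+a\ge(n-b)+(b+1)=n+1.\qedhere$$
\end{proof}

\begin{prop}\label{prop:good}
Every point of $\Omega$ is good.
\end{prop}

\begin{proof}
Since $Y$ is a summand of $Y^{\oplus3}$, it is enough to treat a level $n\ge3$. A plane in $\Pi$ that consists of injective maps with images in $\Omega_n$ carries a family as in Lemma \ref{lem:plane}.

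Choose independent vectors $v_1,\ldots,v_{p+1}\in V$, and define $j_0,j_1:\C^p\to V$ by $j_0e_i=v_i$ and $j_1e_i=v_{i+1}$. Every nonzero combination of $j_0$ and $j_1$ is injective. So the maps $I_n\otimes(t_0j_0+t_1j_1)$ form a line $\Lambda\subset\Pi\setminus\Sigma$. Its points are direct sums of scalar points, and hence good.

Let $\Sigma'$ be the union of the planes spanned by $\Lambda$ and a point of $\Sigma$. It is algebraic of dimension at most $\dim\Sigma+2$, so it has codimension at least two by Lemma \ref{lem:codim}. A point outside $\Sigma'\cup\Lambda$ spans with $\Lambda$ a plane that misses $\Sigma$. By Lemma \ref{lem:plane}, such a point is good.

Now let $y\in\Pi$ represent an arbitrary point of $\Omega_n$. A general plane through $y$ meets $\Sigma$ at most in $y$, because $\Sigma$ has codimension at least three. It meets $\Sigma'$ in a finite set, because $\Sigma'$ has codimension at least two. This plane therefore carries a family with only finitely many bad fibres. By Lemma \ref{lem:plane} again, $y$ is good.
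\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:class}
Let $\Omega$ be an invariant nc set with $\Gr^{ss}_{nc}\subset\Omega\subset\Gr_{nc}$.
\begin{itemize}
\item[(1)] Every nc holomorphic vector bundle $E$ on $\Omega$ is isomorphic to
$$\coker L^0\oplus\ker L^1,$$
where $L^0$ is a pencil that is injective on $\Omega$ and $L^1$ is a pencil that is surjective on $\Omega$. The two pencils are unique up to isomorphism, and they are given by \eqref{eq:pencils}.
\item[(2)] For $\Omega=\Gr^{ss}_{nc}$, this is a bijection from isomorphism classes of bundles onto isomorphism classes of pairs $(\ell^0,\ell^1)$ such that $\ell^0$ satisfies \eqref{eq:inj} and $\ell^1$ satisfies \eqref{eq:surj}.
\item[(3)] For any two nc holomorphic vector bundles $E$ and $E'$ on $\Omega$, every holomorphic bundle map $E_1\to E'_1$ over $\Gr(p,V)$ extends to a unique homomorphism $E\to E'$.
\end{itemize}
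\end{thm}

\begin{proof}
By Proposition \ref{prop:good}, the complex \eqref{eq:formal} has cohomology only in degree zero at every point of $\Omega$. So $L^0$ is injective and $L^1$ is surjective there. For every family $Y$, the morphism $\eta_Y$ is then a holomorphic bundle map
$$E(Y)\to\coker L^0(Y)\oplus\ker L^1(Y)$$
that is bijective on fibres. It is natural in $Y$, so it is an isomorphism of nc bundles.

For uniqueness, consider the functor $\ell\mapsto[A\otimes S\to B\otimes\CO]$ from the bounded derived category of pencils to that of $\Gr(p,V)$. It sends the two simple pencils to $S[1]$ and $\CO$. From \eqref{eq:bott} and the tautological sequence,
$$\Ext^*(S,S)=\Ext^*(\CO,\CO)=\C,\qquad\Ext^*(\CO,S)=0,\qquad\Ext^*(S,\CO)=V^*,$$
all in degree zero. The extensions of the first simple pencil by the second are also parametrized by $V^*$, and the functor identifies these two copies of $V^*$. Hence it is bijective on all $\Ext$ groups between simple pencils, and by induction on length it is fully faithful. It sends $\ell^0\oplus\ell^1[-1]$ to $E_1$. So $E_1$ determines this object, and with it the cohomology pencils $\ell^0$ and $\ell^1$. This proves (1). Part (2) follows from Proposition \ref{prop:pencil}.

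For (3), a bundle map $\phi:E_1\to E_1'$ induces maps of the \v{C}ech complexes, and hence a natural morphism $\phi_*:\bL\to\bL'$. Then $(\eta')^{-1}\phi_*\eta$ is a homomorphism $E\to E'$. On the scalar level it equals $\varepsilon'\phi_*\eta=\phi\varepsilon\eta=\phi$. Conversely, if $\Phi$ extends $\phi$, then $\eta'\Phi=\phi_*\eta$ by naturality in $E$. So the extension is unique.
\end{proof}

\subsection{Applications}

We begin with the splitting of bundles of small rank.

\begin{cor}
Every nc holomorphic vector bundle of rank less than $d$ on $\PP^d_{nc}$ is isomorphic to $\CO^a\oplus S^b$ for some $a,b\ge0$. The bundle $Q$ has rank $d$ and is not of this form. In particular, for $d\ge2$ the only nc line bundles on $\PP^d_{nc}$ are $\CO$ and $S$.
\end{cor}

\begin{proof}
Here $p=1$. If $A^0\ne0$, then \eqref{eq:inj} with $A'=A^0$ gives $\dim B^0>d\dim A^0$. So $\coker L^0$ has rank at least $(d-1)\dim A^0+1\ge d$. If $B^1\ne0$, then \eqref{eq:surj} shows in the same way that $\ker L^1$ has rank at least $d$. In smaller rank we therefore have $A^0=B^1=0$, and $E=(B^0\otimes\CO)\oplus(A^1\otimes S)$. Such a bundle has nonpositive degree on the scalar level, whereas $Q$ has degree one.
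\end{proof}

\begin{ex}
In large rank there are many bundles. Let $p=1$, $\dim A=a$, and let $\ell$ be the quotient of $A\otimes V$ by a subspace of dimension $a-1$. Condition \eqref{eq:inj} is open. It holds for the span of the vectors $e_i\otimes v_0-e_{i+1}\otimes v_1$, $1\le i<a$, because a nonzero space $A'$ of polynomials satisfies $\dim(A'+zA')>\dim A'$. A dimension count modulo $\mathrm{GL}(A)$ and Theorem \ref{thm:class} show that bundles of rank $(d-1)a+1$ on $\PP^d_{nc}$ depend on at least $(d-1)a(a-1)$ parameters.
\end{ex}

When the unstable points are included, only the tautological bundles survive.

\begin{cor}
Every nc holomorphic vector bundle on the full nc Grassmannian $\Gr_{nc}$ is isomorphic to $\CO^a\oplus S^b\oplus Q^c$ for unique $a,b,c\ge0$.
\end{cor}

\begin{proof}
Evaluate the pencils at the point with $W=\C^p\oplus\C^q$ and $U=\C^p\otimes V$. Surjectivity of $L^1$ forces $B^1=0$, so $\ker L^1=A^1\otimes S$. Injectivity of $L^0$ forces $\ell^0$ to be injective. Writing $B^0=(A^0\otimes V)\oplus B'$, we get $\coker L^0=(A^0\otimes Q)\oplus(B'\otimes\CO)$. Uniqueness follows from that of the pencils.
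\end{proof}

We conclude by combining the two structure theorems.

\begin{cor}
Let $E$ and $\Omega$ be as in Theorem \ref{thm:class}. The following are equivalent.
\begin{itemize}
\item[(1)] $E$ has a semi-negative hermitian structure.
\item[(2)] The classical bundle $E_1$ has a smooth semi-negative metric.
\item[(3)] $H^0(E_1\otimes Q^*)=0$.
\end{itemize}
Every semi-negative hermitian structure on $E$ is induced from a Hilbert space of dimension at most $\dim H^0(E_1^*)$.
\end{cor}

\begin{proof}
Theorem \ref{thm:embed} shows that (1) implies (2). Under (2), the summand $\coker L^0$ of $E_1$ has nonpositive degree on a line in $\Gr(p,V)$. This degree equals $\dim A^0$, so (3) holds. Under (3), $E$ is a subbundle of $(B^0\oplus(A^1\otimes V))\otimes\CO$, which gives (1).

If $\gamma:E\to\CH\otimes\CO$ is minimal, then pairing the entries of $\gamma$ with $x\in\CH$ defines a homomorphism $E\to\CO$ that is nonzero for $x\ne0$. By Theorem \ref{thm:class}(3), the space of such homomorphisms is $H^0(E_1^*)$.
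\end{proof}

\end{document}
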